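\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tilefam}{{\mathcal T}_*}

\title[Compactly supported wave packet frames by averaging]{On compactly supported wave packet frames as averages of band-limited systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gressman's theorem that one smooth, compactly supported window generates wave packet frames, with uniform bounds, for all admissible tilings of frequency space with given parameters. The window is treated as an average of modulated sinc functions. Parseval's identity evaluates the frame sum of each of these exactly, and the Cauchy--Schwarz inequality passes to the average, so there are no off-diagonal terms to estimate. The only other ingredients are a packing estimate and a dyadic form of Ingham's construction, both proved here. Gressman's theorem on passing from continuous to discrete frames follows in the same way.
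\end{abstract}

\maketitle

\section{Introduction}

In \cite{G}, Gressman constructed frames of smooth, compactly supported wave packets adapted to very general tilings of frequency space, resolving an issue that had arisen in his work with Urheim on oscillatory integrals \cite{GU}. Such frames are easy to produce when the window is band-limited. A compactly supported window, however, has Fourier tails. These cause aliasing within the lattice of translates attached to each tile, and they also accumulate from one tile to another. The purpose of this note is to show that a single averaging argument controls both effects. It proves the two main theorems of \cite{G} in full, and uses no result of that paper.

We largely keep the notation of \cite{G}. The symbol $|\cdot|$ stands for the $\ell^\infty$ norm on $\R^d$ and for the associated operator norm, $Q := [-\frac12,\frac12]^d$, and $\widehat f(\xi) := \int f(x) e^{-2\pi i x\cdot\xi}\,dx$. A \textit{tile} is a pair $T = (D_T,\xi_T) \in \GL_d(\R)\times\R^d$. Its \textit{shape} is $D_TQ$, its \textit{tile set} is $T_\square := \xi_T + D_TQ$, and $\one_T$ is the indicator function of $T_\square$. For $t>0$ put $tT := (tD_T,\xi_T)$. For a function $h$ on $\R^d$ and $k \in \Z^d$, put
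\[ h_{T,k}(x) := e^{2\pi i \xi_T\cdot x}\,|\det D_T|^{1/2}\, h(k + D_T^t x), \qquad h^T(\xi) := h\bigl(D_T^{-1}(\xi-\xi_T)\bigr). \]
Thus $(\one_{tQ})^T = \one_{tT}$. We write $\widehat h^T$ for $(\widehat h)^T$.

The first of the two theorems makes no geometric assumption on the tiles.

\begin{theorem}[Discrete frames from continuous frames; {\cite[Theorem 1]{G}}] \label{thm1}
Let $g \in L^2(\R^d)$ have compact support, and let $0<A\le B$ and $\theta,\epsilon \in (0,1)$. There is a $\psi \in C_c^\infty(\R^d)$, depending only on these data, with the following property. If $\tilefam$ is a countable set of tiles for which
\begin{equation} \label{hyp1}
A \le \sum_{T\in\tilefam} |\widehat g^T|^2 \one_{(1-\theta)T} \le \sum_{T\in\tilefam} |\widehat g^T|^2 \le B \quad \text{a.e.},
\end{equation}
then every $f \in L^2(\R^d)$ satisfies
\[ (1-\epsilon)A\|f\|^2 \le \sum_{T\in\tilefam}\sum_{k\in\Z^d} |\ang{f,\psi_{T,k}}|^2 \le (1+\epsilon)B\|f\|^2. \]
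\end{theorem}

The second, which is our main concern, has purely geometric hypotheses. Shapes are compared by means of
\[ \dist(T_1,T_2) := \log_2 \max\bigl\{ |D_{T_1}^{-1}D_{T_2}|,\ |D_{T_2}^{-1}D_{T_1}| \bigr\}. \]
Because $Q$ is an $\ell^\infty$ ball, the inequality $\dist(T_1,T_2) \le r$ says exactly that
\begin{equation} \label{shapes}
2^{-r}D_{T_1}Q \subset D_{T_2}Q \subset 2^r D_{T_1}Q.
\end{equation}
Fix $\const>1$, $\theta\in(0,1)$, and a nondecreasing $K:[1,\infty)\to[1,\infty)$ with
\begin{equation} \label{kcond}
\int_1^\infty \frac{\ln K(t)}{t^2}\,dt < \infty.
\end{equation}
A set $\tilefam$ of tiles is an \textit{admissible tiling} with respect to $(\const,\theta,K)$ if it meets the following conditions.
\begin{enumerate}
\item (Covering) Almost everywhere, $\sum_{T\in\tilefam}\one_{(1-\theta)T} \ge 1$ and $\sum_{T\in\tilefam}\one_T \le \const$.
\item (Regularity) For some $\rho:\tilefam\to[1,\infty)$,
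\begin{enumerate}
\item $\dist(T_1,T_2)\le\const$ whenever $T_1,T_2\in\tilefam$ and $(\rho(T_1)T_1)_\square$ meets $(T_2)_\square$;
\item for each $t\ge1$, the shapes of the tiles with $\rho(T)\le t$ are covered by at most $K(t)$ balls of radius $\const$ for $\dist$.
\end{enumerate}
\end{enumerate}

\begin{theorem}[Frames for admissible tilings; {\cite[Theorem 2]{G}}] \label{thm2}
Let $d\ge1$, let $(\const,\theta,K)$ be as above, and let $\epsilon\in(0,1)$. There is a real $\eta\in C_c^\infty(\R^d)$ for which the following hold.
\begin{enumerate}
\item Sign changes and permutations of the coordinates leave $\eta$ unchanged. Consequently the set $\{\eta_{T,k}\}_{k\in\Z^d}$ is determined by $T_\square$.
\item For every tiling $\tilefam$ admissible with respect to $(\const,\theta,K)$ and every $f\in L^2(\R^d)$,
\[ (1-\epsilon)\|f\|^2 \le \sum_{T\in\tilefam}\sum_{k\in\Z^d} |\ang{f,\eta_{T,k}}|^2 \le (\const+\epsilon)\|f\|^2. \]
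\end{enumerate}
\end{theorem}

The only earlier proof of Theorem \ref{thm2} known to us is the original one. It compares discrete and continuous frames by periodizing and making a weighted estimate of the off-diagonal terms \cite[Lemma 1 and Theorem 3]{G}. It then derives pointwise Fourier bounds for a sinc function multiplied by a cutoff \cite[Corollary 1]{G}, sums these bounds over the tiling to obtain a continuous frame, and convolves the window once more in order to apply Theorem \ref{thm1}.

We also take $\eta$ to be a sinc function times a cutoff, but none of those steps is needed. If the Fourier transform of the cutoff is a probability density $w$, then $\widehat\eta$ is the $w$-average of the indicator functions of the translates $y + (1-\frac\theta2)Q$. Each translate fits inside a unit cube, so it causes no aliasing \textit{however large $y$ may be}. The small values of $y$ together form a window with Fourier support in $Q$, which supplies the frame bounds. A large value of $y$ costs only the overlap of the tiles dilated by $1+2|y|$, and such values are rare.

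This use of averaging is our contribution; the tools around it are known. The exact identity for band-limited windows is the ``painless'' expansion of Daubechies, Grossmann, and Meyer \cite{DGM}. Splitting a window into a painless part and a small remainder is the method of D\"orfler and Matusiak \cite{DM}, who bound the remainder through a Walnut representation. Nielsen and Rasmussen \cite{NR} likewise obtain compactly supported frames by perturbation, using almost diagonal matrices. Estimating a window by superposing time-frequency shifts of a simpler one is familiar from Feichtinger's algebra \cite{F}. Finally, the cutoff is an infinite convolution as in Ingham \cite{I} and \cite[Proposition 2]{G}, and our overlap bound is a condensed form of Gressman's argument \cite[Propositions 4 and 5]{G}.

Section \ref{avgsec} contains the averaging argument and Section \ref{smoothsec} constructs $w$. Theorem \ref{thm1} is deduced in Section \ref{proof1sec}. Section \ref{geomsec} bounds the overlap of dilated tiles, and Section \ref{proof2sec} proves Theorem \ref{thm2}, independently of Theorem \ref{thm1}.

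\section{Windows as averages of band-limited windows} \label{avgsec}

Throughout this section $\tilefam$ is a countable set of tiles. For $f,h\in L^2(\R^d)$, let $\Lambda_h f$ be the family $(\ang{f,h_{T,k}})_{T\in\tilefam,\,k\in\Z^d}$, and let $\|\Lambda_h f\|\in[0,\infty]$ be its $\ell^2$ norm. Given $\theta\in(0,1)$, we write $Q' := (1-\frac\theta2)Q$. The multiplier $m$ below is identically $1$ in the proof of Theorem \ref{thm2} and is present only for the sake of Theorem \ref{thm1}.

\begin{theorem}[Frame bounds for averaged windows] \label{avgthm}
Let $m$ be a bounded measurable function on $\R^d$, let $A,B,\gamma>0$, and let $N:[1,\infty)\to[A,\infty)$ be nondecreasing. Assume that for each $t\ge1$, almost everywhere,
\begin{equation} \label{overlap}
\begin{gathered}
\sum_{T\in\tilefam}|m^T|^2\one_{(1-\theta)T}\ge A, \qquad \sum_{T\in\tilefam}|m^T|^2\one_{T}\le B, \\
\sum_{T\in\tilefam}|m^T|^2\one_{tT}\le N(t).
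\end{gathered}
\end{equation}
Let $w$ be a probability density on $\R^d$ such that
\begin{equation} \label{tail}
\int_{|y|>\theta/4} N(1+2|y|)\,w(y)\,dy \le \gamma^2,
\end{equation}
and define $h$ by $\widehat h := m\cdot(\one_{Q'}*w)$. Then for all $f\in L^2(\R^d)$,
\[ (\sqrt A-2\gamma)\|f\| \le \|\Lambda_h f\| \le (\sqrt B+\gamma)\|f\|. \]
\end{theorem}

We first record the identity of \cite{DGM} in the form needed here.

\begin{lemma}[Painless windows] \label{painless}
If $\widehat h$ is bounded and vanishes outside some translate of $Q$, then
\[ \|\Lambda_h f\|^2 = \int_{\R^d} |\widehat f|^2 \sum_{T\in\tilefam}|\widehat h^T|^2. \]
\end{lemma}

\begin{proof}
Fix $T$ and let $F(\omega) := |\det D_T|^{1/2}\widehat f(\xi_T+D_T\omega)$. For any $h\in L^2(\R^d)$, Plancherel's theorem and a change of variables give
\begin{equation} \label{coeff}
\ang{f,h_{T,k}} = \int_{\R^d} F(\omega)\,\overline{\widehat h(\omega)}\,e^{-2\pi i k\cdot\omega}\,d\omega.
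\end{equation}
Under the hypothesis, these are the Fourier coefficients of an $L^2$ function on a unit cube. Hence $\sum_k|\ang{f,h_{T,k}}|^2 = \int|F|^2|\widehat h|^2 = \int|\widehat f|^2|\widehat h^T|^2$. Now sum over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avgthm}]
Define $s_y$ by $\widehat{s_y} := m\one_{y+Q'}$. Then $h = h_0+h_1$, where
\[ \widehat{h_0} := \int_{|y|\le\theta/4}\widehat{s_y}\,w(y)\,dy, \qquad \widehat{h_1} := \int_{|y|>\theta/4}\widehat{s_y}\,w(y)\,dy. \]

Let $\beta := \int_{|y|>\theta/4}w$. When $|y|\le\theta/4$ we have $(1-\theta)Q\subset y+Q'\subset Q$. Therefore
\[ (1-\beta)|m|\one_{(1-\theta)Q} \le |\widehat{h_0}| \le |m|\one_Q, \]
and Lemma \ref{painless} together with \eqref{overlap} yields
\begin{equation} \label{main}
(1-\beta)\sqrt A\,\|f\| \le \|\Lambda_{h_0}f\| \le \sqrt B\,\|f\|.
\end{equation}

For every $y$ we have $y+Q'\subset y+Q\subset(1+2|y|)Q$. The first inclusion allows us to apply Lemma \ref{painless} to $s_y$, and the second then gives $\|\Lambda_{s_y}f\|^2\le N(1+2|y|)\|f\|^2$ by \eqref{overlap}. We use Fubini's theorem in \eqref{coeff}, which is permitted because $\int|F\,\widehat{s_y}|\le\|F\|\,\|m\|_\infty$ for all $y$, followed by the Cauchy--Schwarz inequality and \eqref{tail}:
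\begin{equation} \label{error}
\begin{split}
\|\Lambda_{h_1}f\|^2 &= \sum_{T,k}\Bigl|\int_{|y|>\theta/4}\ang{f,(s_y)_{T,k}}\,w(y)\,dy\Bigr|^2 \\
&\le \int_{|y|>\theta/4}\|\Lambda_{s_y}f\|^2\,w(y)\,dy \le \gamma^2\|f\|^2.
\end{split}
\end{equation}
Since $\beta\le1$ and $N\ge A$, \eqref{tail} also shows that $\beta\sqrt A\le\sqrt{\beta A}\le\gamma$. The theorem follows from \eqref{main}, \eqref{error}, and the triangle inequality in $\ell^2$.
\end{proof}

\section{Averages which have compact support} \label{smoothsec}

We next need a density $w$ which satisfies \eqref{tail} and whose inverse Fourier transform is smooth and compactly supported. We use Ingham's product of sinc functions \cite{I}, grouping the factors by dyadic scale so that one group suffices on each dyadic shell.

\begin{proposition}[Choice of density] \label{density}
Let $N:[1,\infty)\to[1,\infty)$ be nondecreasing with $\int_1^\infty t^{-2}\ln N(t)\,dt<\infty$, and let $\theta\in(0,1)$ and $\gamma>0$. There is a probability density $w$ on $\R^d$ satisfying \eqref{tail} such that the function $\eta$ given by $\widehat\eta = \one_{Q'}*w$ is real, belongs to $C_c^\infty(\R^d)$, and is invariant under sign changes and permutations of the coordinates.
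\end{proposition}

\begin{proof}
For $j\ge0$ let $n_j := \lceil j^2+\ln N(2^{j+3})\rceil$. The integral of $t^{-2}\ln N(t)$ over $[2^{j+3},2^{j+4}]$ is at least $2^{-j-4}\ln N(2^{j+3})$, so $\sum_j 2^{-j}n_j<\infty$. Take independent random variables, $2n_j$ of them uniform on $[-2^{1-j},2^{1-j}]$ for each $j$. Their sum $X$ is bounded, and
\[ v(t) := \mathbb E\,e^{itX} = \prod_{j=0}^\infty\Bigl(\frac{\sin(2^{1-j}t)}{2^{1-j}t}\Bigr)^{2n_j}. \]
Thus $v$ is even and continuous, $v(0)=1$, and every factor lies in $[0,1]$. For $|t|\ge2^j$ the $j$th factor is at most $4^{-n_j}\le e^{-n_j}$. So $V(y) := v(y_1)\cdots v(y_d) \le v(|y|)$ satisfies
\[ N(1+2|y|)\,V(y) \le N(2^{j+3})\,e^{-n_j} \le e^{-j^2} \qquad\text{when } 2^j\le|y|<2^{j+1}. \]
It follows that $N(1+2|y|)V(y)$ is integrable and that $V$ decays faster than any power of $|y|$. As $X$ is bounded, $V$ is the Fourier transform of a compactly supported measure. By the rapid decay, $V=\widehat u$ for some $u\in C_c^\infty(\R^d)$.

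Let $c := (\int V)^{-1}$ and $w(y) := c\lambda^dV(\lambda y)$, where $\lambda\ge1$. Because $N$ is nondecreasing,
\[ \int_{|y|>\theta/4}N(1+2|y|)\,w(y)\,dy \le c\int_{|z|>\lambda\theta/4}N(1+2|z|)\,V(z)\,dz, \]
which is at most $\gamma^2$ once $\lambda$ is large. The corresponding window is
\[ \eta(x) = c\,u(x/\lambda)\prod_{i=1}^d\frac{\sin\bigl(\pi(1-\frac\theta2)x_i\bigr)}{\pi x_i}, \]
which lies in $C_c^\infty(\R^d)$. Since $V$ is real and invariant under sign changes and permutations, the same is true of $u$ and of $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{proof1sec}

Take $\eta$ from Proposition \ref{density} with the constant function $N := \max\{1,B\}$ and with $\gamma := \epsilon\sqrt A/4$. Set $\psi := g*\eta$. This function lies in $C_c^\infty(\R^d)$ and does not depend on $\tilefam$. Since $g\in L^1$, the multiplier $m := \widehat g$ is bounded, and \eqref{hyp1} implies \eqref{overlap}. Theorem \ref{avgthm} therefore applies with $h=\psi$, and gives
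\[ (1-\tfrac\epsilon2)\sqrt A\,\|f\| \le \|\Lambda_\psi f\| \le (1+\tfrac\epsilon4)\sqrt B\,\|f\|. \]
Squaring finishes the proof. \qed

\section{Overlap of dilated tiles} \label{geomsec}

The regularity conditions enter only through the following count, which is due to Gressman \cite[Proposition 5]{G}.

\begin{proposition}[Overlap bound] \label{count}
If $\tilefam$ is admissible with respect to $(\const,\theta,K)$, then $\tilefam$ is countable, and for almost every $\xi$ and all $t\ge1$,
\begin{equation} \label{Ndef}
\sum_{T\in\tilefam}\one_{tT}(\xi) \le N(t) := 2\const\,(2^{2\const+1}t)^dK(t).
\end{equation}
\end{proposition}

\begin{proof}
Almost every $\xi$ lies in $S_\square$ for some $S\in\tilefam$. Fix such $\xi$ and $S$, and consider the tiles $T\in\tilefam$ with $\xi\in(tT)_\square$. If $\rho(T)>t$, then $(\rho(T)T)_\square$ meets $S_\square$ at $\xi$, so $\dist(T,S)\le\const$. The shapes of the remaining tiles lie in at most $K(t)$ balls of radius $\const$. In all, at most $K(t)+1\le2K(t)$ such balls are needed.

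Suppose that $M$ of these tiles have their shapes in the ball with center $D_0Q$. By \eqref{shapes}, each of their tile sets has volume at least $2^{-d\const}|\det D_0|$. Since $\xi_T\in\xi+tD_TQ$, each also satisfies
\[ T_\square \subset \xi+2tD_TQ \subset \xi+2^{\const+1}tD_0Q. \]
Almost every point is covered at most $\const$ times, so comparing volumes gives $M2^{-d\const}\le\const(2^{\const+1}t)^d$. This proves \eqref{Ndef}. Every tile $T$ has $\xi\in(tT)_\square$ for some positive integer $t$, so $\tilefam$ is countable.
\end{proof}

\section{Proof of Theorem \ref{thm2}} \label{proof2sec}

By \eqref{kcond}, the function $N$ in \eqref{Ndef} satisfies the hypotheses of Proposition \ref{density}. Let $\eta$ be the window provided there for $\gamma := \epsilon/(4\sqrt\const)$. It depends only on $\const$, $\theta$, $K$, $d$, and $\epsilon$, and it is real, smooth, compactly supported, and has the required symmetries.

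If $T_\square=T'_\square$, then $\xi_T=\xi_{T'}$ and $P := D_T^{-1}D_{T'}$ maps $Q$ onto itself. It permutes the centers of the facets of $Q$, so it is a signed permutation matrix. Hence $\eta_{T',k}=\eta_{T,Pk}$ for all $k \in \Z^d$, which completes the proof of the first assertion.

Now let $\tilefam$ be admissible. The covering condition and Proposition \ref{count} give \eqref{overlap} with $m=1$, $A=1$, and $B=\const$. By Theorem \ref{avgthm},
\[ (1-2\gamma)\|f\| \le \|\Lambda_\eta f\| \le (\sqrt\const+\gamma)\|f\|. \]
Our choice of $\gamma$ ensures that $1-2\gamma>0$, $(1-2\gamma)^2\ge1-\epsilon$, and $(\sqrt\const+\gamma)^2\le\const+\epsilon$. Squaring gives the second assertion. \qed

\end{document}
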